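\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in]{geometry}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ob}{\omega^\bullet}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\title[Obstructions to Ricci bounds and Taub-NUT bubbles]{Obstructions to Ricci bounds and Taub-NUT bubbles along immortal K\"ahler-Ricci flows}
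\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study complete K\"ahler-Ricci flows on log smooth pairs with semiample log canonical bundle. If the general fiber of the log Iitaka fibration misses the boundary, we prove that a lower Ricci bound along a single flow forces every fiber of the open part to be compact. On certain log Calabi-Yau pairs the metrics themselves blow up doubly exponentially, so the estimates known away from singular fibers in the compact case have no logarithmic analog. On conic bundles we determine the long-time behavior for all cusp initial metrics and compute the exact growth of the Ricci curvature at the nodes. For circle-invariant flows on surfaces, the Riemann curvature grows like $e^{2t}$ and the singularity model is the Taub-NUT metric. In the compact case we show that no asymptotic Ricci bound can depend only on the dimension.
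\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and Main Results}

Let $X$ be a projective manifold of dimension $N$, let $D=\sum D_i$ be a reduced simple normal crossing divisor, and put $M=X\setminus D$. We assume throughout that $K_X+D$ is semiample. We write $f:X\to B$ for the associated morphism with connected fibers, the log Iitaka fibration, and omit $f^*$ from the notation.

Let $S_i$ be a defining section of $D_i$ with a Hermitian norm $|S_i|<e^{-1}$, and set $\varrho=\sum_i\log(-\log|S_i|^2)$. If $\omega_X$ is a K\"ahler metric on $X$ and the norms are small enough, then $\omega_X-2\ddbar\varrho$ is a complete K\"ahler metric of finite volume on $M$, the Carlson-Griffiths metric. By a \emph{cusp metric} in the class $[\omega_X]$ we mean a metric
\[
\omega_0=\omega_X+\ddbar(v_0-2\varrho)
\]
which is uniformly equivalent to the Carlson-Griffiths metric, with $v_0$ and all its covariant derivatives bounded. By Lott-Zhang \cite{LZ}, the normalized K\"ahler-Ricci flow
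\begin{equation}\label{krf}
\partial_t\ob(t)=-\Ric(\ob(t))-\ob(t),\qquad \ob(0)=\omega_0,
\end{equation}
from a cusp metric is immortal. For related weak flows see \cite{CGLS,DGL}.

When $D=0$, a great deal is known. Song-Tian identified the limit of the flow \cite{ST,ST2} and bounded its scalar curvature \cite{ST3}. Lee-Tosatti-Zhang proved Gromov-Hausdorff convergence \cite{LTZ}, and Zhang-Zhang showed that the scalar curvature converges uniformly to $-\dim B$ \cite{ZZ}. Away from the singular fibers, Hein-Lee-Tosatti \cite{HLT} proved smooth convergence with bounded Ricci curvature, as conjectured by Song-Tian, and Kong \cite{Ko} went on to bound $\nabla\Ric$ and $\Delta\Ric$. Hein-Lee-Tosatti conjecture that the Ricci curvature also stays bounded near the singular fibers \cite[Remark 1.4]{HLT}, and this problem is raised again in \cite{Ko}.

We do not settle that conjecture. We study the same questions for pairs, which are the natural objects of the minimal model program, and find that there the Ricci bound is governed by the algebraic geometry of $(X,D)$ and by the initial class. For an open set $\cU\Subset M$, put
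\[
\Lambda_\cU(t)=\inf\{\Lambda\mid \Ric(\ob(t))\geq-\Lambda\,\ob(t)\text{ on }\cU\}.
\]
Our first result concerns pairs for which the general fiber of $f$ is a compact Calabi-Yau manifold or a point, exactly as when $D=0$.

\begin{theorem}\label{thm_obstruction}
Assume that $f(D)\neq B$. Let $\Gamma\not\subset D$ be an irreducible curve which is contracted by $f$ and meets $D$. Then for every cusp metric $\omega_0$ and every $\cU$ meeting $\Gamma$,
\begin{equation}\label{unbounded}
\limsup_{t\to+\infty}\Lambda_\cU(t)=+\infty.
\end{equation}
If $K_X+D$ is big, then
\begin{equation}\label{exp_rate}
\limsup_{t\to+\infty}e^{-t}\Lambda_\cU(t)>0.
\end{equation}
\end{theorem}

Every fiber that meets both $D$ and $M$ contains such a curve. Hence \emph{a lower Ricci bound along one flow implies that $D=f^{-1}(f(D))$}, that is, $f:M\to f(M)$ is proper. If $D\neq0$ and $N\geq2$, this condition is always destroyed by one crepant blow-up, centered at a general hypersurface section of a component of $D$.

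When $D$ dominates $B$, the estimates can fail even if there is no singular fiber.

\begin{theorem}\label{thm_CY}
Let $D'\neq0$ be a smooth anticanonical divisor on a projective manifold $X'$ with a K\"ahler metric $\omega'$. Let $\pi:X\to X'$ be the blow-up along a smooth hypersurface of $D'$, with exceptional divisor $E$, and let $D$ be the strict transform of $D'$. Fix $p\in E\setminus D$. If $a>0$ is small enough, then for every cusp metric in the class $\pi^*[\omega']-2\pi a[E]$ and every neighborhood $\cU$ of $p$,
\[
\sup_\cU\tr_{\omega_0}\ob(t)\geq\exp(e^t)\quad\text{for all large }t.
\]
In particular $\limsup_{t\to+\infty} e^{-t}\Lambda_\cU(t)\geq1$.
\end{theorem}

Here $K_X+D$ is trivial, and for $D=0$ Cao's theorem \cite{Cao} would give $\ob(t)\to0$. The product with a negative K\"ahler-Einstein manifold is a pair of intermediate Kodaira dimension for which $f$ is a trivial family. On it, both conclusions of \cite{HLT} fail.

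To see what the flow actually does, we turn to the simplest fibrations with noncompact nodal fibers. Let $B$ be a projective manifold of dimension $m\geq1$ with $K_B$ ample. Let $Z=\{\sigma=0\}\subset B$ be a smooth connected hypersurface, and consider the conic bundle
\begin{equation}\label{conic}
M=\{(z,x,y)\mid z\in B,\ x\in\C,\ y\in\mathcal O(Z)_z,\ xy=\sigma(z)\}.
\end{equation}
Then $M=X\setminus D$, where $X$ is the blow-up of $B\times\mathbb P^1$ along $Z\times\{0\}$ and $D=\{x=\infty\}+\{y=\infty\}$. We have $K_X+D=f^*K_B$. The fiber over a point of $Z$ is the union of the $x$-axis and the $y$-axis. Denote their $\omega_0$-areas by $2\pi a$ and $2\pi b$, and put
\begin{equation}\label{xi}
k=\frac{2\pi}{a+b},\qquad \xi=k\cot\frac{\pi a}{a+b}.
\end{equation}
Thus $\xi=0$ exactly when the two areas agree.

\begin{theorem}\label{thm_conic}
For every cusp metric on \eqref{conic}, the following hold.
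\begin{enumerate}
\item The scalar curvature of $\ob(t)$ is bounded on $M\times[0,+\infty)$.
\item For $K\Subset B\setminus Z$, the Riemann curvature of $\ob(t)$ and each of its covariant derivatives are bounded on $(M\cap f^{-1}(K))\times[0,+\infty)$.
\item If $e_+$ and $e_-$ are nonzero tangent vectors to the $x$-axis and the $y$-axis at a node, then
\[
\int_0^T\frac{\Ric(\ob(t))(e_\pm,\overline{e_\pm})}{|e_\pm|^2_{\ob(t)}}\,dt=(\pm\xi+o(1))\,e^T.
\]
\end{enumerate}
\end{theorem}

With symmetry we obtain asymptotics at every time, together with the singularity model.

\begin{theorem}\label{thm_TN}
In Theorem \ref{thm_conic}, assume that $m=1$ and that $\omega_0$ is invariant under $(x,y)\mapsto(e^{i\theta}x,e^{-i\theta}y)$. Let $p$ be the node. Then, as $t\to+\infty$:
\begin{enumerate}
\item $(M,e^{2t}\ob(t),p)$ converges in the pointed smooth sense to a Taub-NUT metric on $\C^2$, and $\sup_M|\Rm(\ob(t))|_{\ob(t)}=\Theta(e^{2t})$.
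\item $\sup_M|\Ric(\ob(t))|_{\ob(t)}=O(e^t)$, and the eigenvalues of $\Ric(\ob(t))$ at $p$ are $(\pm\xi+o(1))e^t$.
\end{enumerate}
\end{theorem}

So the Ricci curvature has order exactly $e^t$ when $a\neq b$. The bubble is Ricci-flat, but it drifts relative to the complex structure: in the unnormalized time $s=e^t$ it sits at $\log|x|^2\approx\xi s$. The Ricci curvature records this velocity. The Taub-NUT metric was previously obtained as a long-time limit of cohomogeneity one Ricci flows on $\R^4$ by Di Giovanni \cite{DG}.

The method of Theorem \ref{thm_obstruction} also says something about the conjecture of Hein-Lee-Tosatti itself.

\begin{theorem}\label{thm_compact}
Let $D=0$, and let $X$ be a minimal surface of general type whose canonical model has an $A_q$ singularity. Then for every K\"ahler metric $\omega_0$,
\[
\limsup_{t\to+\infty}\Lambda_X(t)\geq q+1.
\]
\end{theorem}

Every $q$ occurs on surfaces of large degree in $\mathbb P^3$. Taking products with an elliptic curve, we see that in intermediate Kodaira dimension too there is no asymptotic Ricci bound depending only on the dimension. This contrasts with the scalar curvature \cite{ZZ}.

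\begin{question}
If $D=f^{-1}(f(D))$, is the Ricci curvature of $\ob(t)$ uniformly bounded on compact subsets of $M$?
\end{question}

A positive answer would be the converse of Theorem \ref{thm_obstruction}. For $D=0$ it is the conjecture of \cite{HLT}.

\subsection{Paper Outline}
Section \ref{sec_prel} collects the results that we quote. Section \ref{sec_obs} proves Theorems \ref{thm_obstruction} and \ref{thm_CY}, by showing that the potential sinks along $\Gamma$ faster than it can at nearby points. Section \ref{sec_conic} compares the flow on \eqref{conic} with an explicit model and proves Theorem \ref{thm_conic}. Section \ref{sec_TN} proves Theorem \ref{thm_TN} by reduction to linear elliptic equations in $\R^3$. Section \ref{sec_compact} treats the compact case.

\section{Preliminaries}\label{sec_prel}

We write $R=\tr_\omega\Ric$ and $\Delta=\tr_\omega\ddbar$, and $\Box$ for the time derivative minus $\Delta$. The positive constants $c,C$ do not depend on time and may change from line to line.

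\subsection{The Potential Flow}
Let $\chi\geq0$ be the multiple of the pulled back Fubini-Study form which lies in $2\pi c_1(K_X+D)$. Put $|S_D|=\prod|S_i|$, and choose a smooth volume form $dV$ on $X$ so that $\Omega=|S_D|^{-2}dV$ satisfies $\ddbar\log\Omega=\chi$ on $M$. Set $\hat\omega_t=(1-e^{-t})\chi+e^{-t}\omega_X$.

Since $\hat\omega_t$ is K\"ahler for every $t$, the criterion \cite[Theorem 4.1]{LZ} shows that \eqref{krf} exists for all time. On each $M\times[0,T]$ the flow is uniformly equivalent to $\omega_0$, and its curvature is bounded together with all derivatives. Given a normalizing constant $\kappa$, we have $\ob(t)=\hat\omega_t+\ddbar\vp(t)$, where
\begin{equation}\label{MA}
\dot\vp=\log\frac{e^{\kappa t}\,\ob(t)^N}{\Omega}-\vp,\qquad\vp(0)=v_0-2\varrho.
\end{equation}
As $\omega_0^N$ is comparable to $e^{-2\varrho}\Omega$,
\begin{equation}\label{finite_time}
\vp+2\varrho\ \text{ and }\ \dot\vp\ \text{ are bounded on }M\times[0,T].
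\end{equation}
In particular $\vp(t)$ extends to an $\hat\omega_t$-psh function on $X$, and $\int_M\ob(t)^N\leq\int_X\hat\omega_t^N$ (see \cite{BEGZ}).

The function $\varrho$ is proper, and $\Delta\varrho$ is bounded on $M\times[0,T]$. By adding a small multiple of $\varrho$, one sees that the maximum principle for $\Box$ applies to bounded continuous functions on $M\times[0,T]$. This includes inequalities that hold in the sense of smooth support functions.

\subsection{Known Estimates}

\begin{lemma}[\cite{DP,EGZ}]\label{lem_DP}
Let $n=N-\dim B$. Given $q>1$ and $A>0$, there is $C$ with the following property. If $t\geq1$ and $\hat\omega_t+\ddbar v$ is a K\"ahler metric on $X$ with volume form $e^{-nt}F\,dV$, where $\|F\|_{L^q}\leq A$, then $\operatorname{osc}v\leq C$.
\end{lemma}

The next lemma follows from Y.~Wang's parabolic version \cite[Theorem 1.1]{Wa} of Savin's small perturbation theorem \cite{Sa}, together with Schauder estimates and interpolation. The idea of applying Savin's theorem on local covers of collapsing K\"ahler metrics is due to Y.~Li \cite{Li}.

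\begin{lemma}\label{lem_wang}
Let $H_i$ be positive Hermitian matrix-valued functions on a fixed parabolic cylinder in $\C^N\times\R$. Assume that $H_i^{\pm1}$ and each derivative of $H_i$ are bounded independently of $i$. Let $v_i$ be smooth functions with $H_i+\partial\dbar v_i>0$ and
\[
\partial_\tau v_i=\log\det(H_i+\partial\dbar v_i)-\log\det H_i.
\]
If $\sup|v_i|\to0$, then $v_i\to0$ smoothly on the cylinder of half the size.
\end{lemma}

\begin{lemma}[\cite{SW}]\label{lem_SW}
Suppose that an unnormalized K\"ahler-Ricci flow is uniformly equivalent to a fixed flat K\"ahler metric on a parabolic ball. Then on a smaller parabolic ball all its derivatives in flat holomorphic coordinates are bounded in terms of the radius and the constant of equivalence.
\end{lemma}

No injectivity radius bound is needed here, since one may pull back by the exponential map of the flat metric.

Finally, fix holomorphic coordinates centered at a point $p\in\cU$, and let $\cM_r$ denote the mean over the sphere of small radius $r$. Since $\ddbar\vp=\ob-\hat\omega_t$,
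\begin{equation}\label{mean}
|\cM_r\vp(t)-\vp(p,t)|\leq Cr^2\Big(1+\sup_\cU\tr_{\omega_0}\ob(t)\Big).
\end{equation}
For any nonzero holomorphic section $S$ of a Hermitian line bundle,
\begin{equation}\label{mean_log}
\cM_r\log|S|^2\geq C\log r.
\end{equation}
Also, \eqref{krf} gives
\begin{equation}\label{distort}
\ob(t)\leq\exp\Big(\int_0^t(\Lambda_\cU-1)\Big)\,\omega_0\quad\text{on }\cU.
\end{equation}

\section{Obstructions to Ricci Estimates}\label{sec_obs}

\subsection{The Potential along a Contracted Curve}
Put $I(t)=\int_Me^{\vp(t)}\Omega$, which is finite by \eqref{finite_time}. From $\dot\vp\leq e^{\dot\vp}-1$ and \eqref{MA} we get
\begin{equation}\label{I}
\dot I\leq e^{\kappa t}\int_X\hat\omega_t^N-I.
\end{equation}
The sub-mean value inequality gives $\sup\vp\leq\log I+C$. Along $\Gamma$ there is a much better bound.

\begin{proposition}\label{prop_curve}
Let $\Gamma\not\subset D$ be an irreducible curve which is contracted by $f$ and meets $D$, and let $A=\int_\Gamma\omega_X$. There is $C_0$, independent of $\omega_X$ and $\omega_0$, such that for all large $t$,
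\[
\sup_\Gamma\vp(t)\leq\log I(t)-t+\log A+C_0.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the normalization map of $\Gamma$. Since $\nu^*\chi=0$, the function $h=e^t(\nu^*\vp-\sup_\Gamma\vp)$ has supremum zero, and $\nu^*\omega_X+\ddbar h$ is a positive measure of mass $A$. Let $\tau$ be a coordinate centered at a point of $\nu^{-1}(D)$. The mean of the Green function over $\{|\tau|=r\}$ is at least $C_0\log r$, wherever its pole lies. Green's formula therefore gives
\begin{equation}\label{circle}
\max_{|\tau|=r}h\geq C_0A\log r-C\quad\text{for small }r.
\end{equation}

Choose coordinates centered at $\nu(0)$ in which $D=\{z_1\cdots z_d=0\}$, and write $\nu=(\nu_1,\dots,\nu_N)$. None of $\nu_1,\dots,\nu_d$ vanishes identically. For small $\tau\neq0$, let $P(\tau)$ be the polydisc centered at $\nu(\tau)$ whose $i$-th radius is $|\nu_i(\tau)|/2$ for $i\leq d$ and is a fixed small number for $i>d$. On $P(\tau)$, the measure $\Omega$ is uniformly comparable to the Lebesgue measure normalized to have mass one. For large $t$ the function $\vp+C_0|z|^2$ is psh, so
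\begin{equation}\label{polydisc}
e^{\vp(\nu(\tau),t)}\leq C_0\int_{P(\tau)}e^{\vp(t)}\Omega.
\end{equation}

Fix a small $\theta>0$. For $j\geq1$ let $\tau_j$ be a maximum point of $h$ on $\{|\tau|=\theta^j\}$. Then $|\nu_1(\tau_{j+1})|<|\nu_1(\tau_j)|/3$, so the polydiscs $P(\tau_j)$ are disjoint. Summing \eqref{polydisc} and using \eqref{circle},
\[
e^{\sup_\Gamma\vp}\sum_{j\geq1}\exp\big(-e^{-t}(C_0Aj+C)\big)\leq C_0I(t).
\]
For large $t$ the sum is at least $e^t/(2C_0A)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_obstruction}}
Take $\kappa=n=N-\dim B$. Since $\int_X\hat\omega_t^N$ is comparable to $e^{-nt}$, \eqref{I} shows that $I$ is bounded. Fix $p\in\Gamma\cap\cU$. Then
\begin{equation}\label{sink}
\vp\leq C,\qquad\vp(p,t)\leq-t+C.
\end{equation}
We need two lower bounds. For the first, use $f(D)\neq B$ to choose a nonzero section $S$ of $l(K_X+D)$, for some $l$, which vanishes on $D$. Take a norm with curvature $l\chi$ such that $|S|\leq|S_D|$, and put $\psi=\log|S|^2$.

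\begin{lemma}\label{lem_lower}
For $0<\e\leq1/(4l)$ we have $\vp\geq\e\psi-C_\e$ on $M\times[0,+\infty)$.
\end{lemma}

\begin{proof}
Let $T\geq2$ be an integer and $\delta\in(0,1)$. By Yau's theorem we can solve
\[
\big(\tfrac14\hat\omega_T+\ddbar v\big)^N=c_{T,\delta}\,e^{-nT}(|S_D|^2+\delta)^{\e-1}dV,\qquad\sup v=0,
\]
on $X$, with $C_\e^{-1}\leq c_{T,\delta}\leq C_\e$. Lemma \ref{lem_DP} gives $|v|\leq C_\e$, independently of $T$ and $\delta$.

Let $Q=\vp-v-\e\psi$ for $t\in[T-1,T]$. By \eqref{finite_time}, the spatial minimum points of $Q$ lie in a compact subset of $\{S\neq0\}$ that does not depend on $\delta$. Choose $\delta$ smaller than the minimum of $|S_D|^2$ on this set. At such a point,
\[
\ob\geq\hat\omega_t-\e l\chi+\ddbar v\geq\tfrac14\hat\omega_T+\ddbar v.
\]
Hence $\dot\vp+\vp\geq\e\log|S_D|^2-C_\e\geq\e\psi-C_\e$ there, so $\dot Q\geq-Q-C_\e$. It follows that $q(t)=\min(\vp(t)-\e\psi)$ satisfies
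\[
q(t)\geq e^{T-1-t}q(T-1)-C_\e\quad\text{on }[T-1,T].
\]
Induction on $T$ completes the proof.
\end{proof}

For the second bound, assume that $K_X+D$ is big, so that $\kappa=0$. By Kodaira's lemma there is a function $\psi'\leq0$, a positive multiple of the logarithm of the norm of a section vanishing on $D$, such that $\chi+\ddbar\psi'\geq c\,\omega_X$ where $\psi'$ is finite.

\begin{lemma}\label{lem_dot}
If $K_X+D$ is big, then $\dot\vp\geq-Ce^{-t}(1+t-\psi')$.
\end{lemma}

\begin{proof}
As in \cite{TiZ}, differentiating \eqref{MA} gives
\begin{equation}\label{evol}
\Box(e^t\dot\vp)=\tr_{\ob}(\chi-\omega_X),\qquad\Box(\vp+\dot\vp)=\tr_{\ob}\chi-N.
\end{equation}
For $A$ large, the function $Q=e^t\dot\vp+A(\vp+\dot\vp-\psi'+Nt)$ therefore satisfies $\Box Q>0$. It tends to $+\infty$ at the poles of $\psi'$, so $Q\geq\inf Q(0)\geq-C$. Now use $\vp\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_obstruction}]
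Suppose that $\Lambda_\cU\leq K$ for all $t$, where $K\geq1$, and take $r=e^{-Kt/2}$. By \eqref{mean}, \eqref{distort} and \eqref{sink}, we have $\cM_r\vp(t)\leq-t+C$. By Lemma \ref{lem_lower} and \eqref{mean_log}, we have $\cM_r\vp(t)\geq-C\e Kt-C_\e$. For small $\e$ these are incompatible as $t\to+\infty$. This proves \eqref{unbounded}.

Now let $K_X+D$ be big, and suppose that $\Lambda_\cU\leq\delta e^t$ for large $t$, where $\delta>0$. Then $\ob(t)\leq C\exp(\delta e^t)\omega_0$ on $\cU$. For large $T$ put $r=\exp(-3\delta e^T)$. By \eqref{mean}, $\cM_r\vp(t)=\vp(p,t)+o(1)$ for $t\in[T,T+1]$. Averaging Lemma \ref{lem_dot} over the sphere and using \eqref{mean_log}, we obtain
\[
\vp(p,T+1)-\vp(p,T)\geq-C_1\delta-o(1),
\]
with $C_1$ independent of $\delta$. By \eqref{sink} this forces $\delta\geq1/C_1$, which proves \eqref{exp_rate}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_CY}}
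Here $\chi=0$, and $\Omega$ is the squared modulus of a holomorphic volume form on $X'\setminus D'$ with a simple pole along $D'$. Take $\kappa=N+1$. Constants denoted by $C_0$ are independent of $a$ and $\omega_0$, for $a$ small.

By \eqref{I}, $I(t)\leq C_0e^t$ for large $t$. The fiber $\Gamma$ of $\pi$ through $p$ meets $D$ and has area $2\pi a$. Proposition \ref{prop_curve} thus gives
\begin{equation}\label{CY_upper}
\vp(p,t)\leq\log a+C_0\quad\text{for large }t.
\end{equation}

Choose a norm $|S_E|\leq1$ for the section defining $E$ so that $\omega_X=\pi^*\omega'+a\ddbar\log|S_E|^2$ off $E$. Put $s=e^t$ and $\phi=s\vp+a\log|S_E|^2$. On $M\setminus E=X'\setminus D'$ we have $s\ob=\omega'+\ddbar\phi$, and
\[
\partial_s\phi=\log\frac{s(\omega'+\ddbar\phi)^N}{\Omega}.
\]
Let $\lambda=-\log|S_{D'}|^2\geq0$, and consider
\[
F=-\e\lambda-3s\log(1+\e\lambda/s)-As.
\]
Then $-4\e\leq F_\lambda\leq-\e$ and $sF_{\lambda\lambda}=3\e^2(1+\e\lambda/s)^{-2}$. Fix $\e$, independently of $a$, so small that
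\[
\omega'+\ddbar F\geq\tfrac12\omega'+F_{\lambda\lambda}\,i\partial\lambda\wedge\dbar\lambda.
\]
The top power of the right side is at least $C_0^{-1}F_{\lambda\lambda}\Omega$. Moreover $\partial_sF\leq-3\log(1+\e\lambda/s)+3-A$. So $F$ is a strict subsolution for a large $A$ independent of $a$.

If $a<\e$, then \eqref{finite_time} shows that $\phi-F\to+\infty$ along $D'$, uniformly for bounded $s$. The maximum principle gives $\phi\geq F-C$, and hence
\[
\vp\geq-A-4\e e^{-t}\lambda-Ce^{-t}.
\]
With $r=\exp(-e^t)$, \eqref{mean_log} now yields $\cM_r\vp(t)\geq-C_0$ for large $t$. If $a$ is small enough, \eqref{CY_upper} gives $\cM_r\vp(t)-\vp(p,t)\geq1$. By \eqref{mean}, $\sup_\cU\tr_{\omega_0}\ob(t)\geq c\exp(2e^t)$. The last assertion of the theorem follows from \eqref{distort}. \qed

\section{Curvature Estimates on Conic Bundles}\label{sec_conic}

In this section and the next, $M$ is given by \eqref{conic}. We use the unnormalized flow $\omega(s)=s\,\ob(\log s)$, $s\geq1$, which solves $\partial_s\omega=-\Ric(\omega)$. Norms are taken with respect to $\omega(s)$, and $o(\cdot)$ refers to $s\to+\infty$.

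\subsection{The Model Potential}
Let $\omega_B$ be the K\"ahler-Einstein metric with $\Ric(\omega_B)=-\omega_B$, and fix a norm on $\mathcal O(Z)$ with $|\sigma|<1$. Put
\[
\ell_1=\log|x|^2,\qquad\ell_2=-\log|y|^2=\ell_1-\log|\sigma|^2,\qquad\gamma_j=i\partial\ell_j\wedge\dbar\ell_j.
\]
Then $\ell_1<\ell_2$. Where $\ell_j$ is finite, $\ddbar\ell_j$ is a smooth form pulled back from $B$. We take $\Omega=\omega_B^m\wedge\gamma_1=\omega_B^m\wedge\gamma_2$, which extends to a smooth volume form on $M$.

Since $Z$ is connected, $H^{1,1}(X)$ is spanned by $H^{1,1}(B)$ and the two components of $D$. So there is a closed $(1,1)$-form $\beta$ on $B$ such that
\begin{equation}\label{MA2}
\omega=\beta+s\omega_B+\ddbar\phi,\qquad\phi_s=\log\frac{\omega^{m+1}}{(m+1)s^m\Omega},
\end{equation}
and on bounded time intervals
\begin{equation}\label{growth}
\phi=a\log(1+|x|^2)+b\log(1+|y|^2)-2s\varrho+O(1).
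\end{equation}

With $k$ as in \eqref{xi} and $\ell_\pm=\max(\pm\ell,0)$, define
\begin{equation}\label{Psi}
\begin{aligned}
\Psi(\ell,s)&=a\ell_++b\ell_--s\log s+sH_k(\ell/s),\\
H_k(r)&=1-\frac{2|r|}{k}\arctan\frac{k}{|r|}-\log\frac{r^2+k^2}{2}.
\end{aligned}
\end{equation}
A direct computation shows that $\Psi$ is smooth and that
\begin{equation}\label{Psi_der}
\Psi_\ell=\frac{a-b}{2}+\frac2k\arctan\frac{\ell}{ks},\qquad\Psi_{\ell\ell}=\frac{2s}{\ell^2+k^2s^2},\qquad\Psi_s=\log\Psi_{\ell\ell}.
\end{equation}
Here $\Psi_{\ell\ell}$ is a classical self-similar solution of the logarithmic diffusion equation (see \cite{ERV}), which describes the Ricci flow of a cylinder with two cusps. The function $\Psi(\cdot,s)$ has its minimum at $\ell=\xi s$. Note also that $\partial_kH_k(r)$ is bounded in $r$, locally uniformly in $k>0$.

Our model for $\phi$ is
\[
\hat\Psi=\min_{\ell_1\leq\ell\leq\ell_2}\Psi(\ell,s)=
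\begin{cases}
\Psi(\ell_1,s),&\ell_1>\xi s,\\
\Psi(\xi s,s),&\ell_1\leq\xi s\leq\ell_2,\\
\Psi(\ell_2,s),&\ell_2<\xi s.
\end{cases}
\]
By \eqref{growth}, $\phi-\hat\Psi$ is bounded on $M\times[1,T]$ for each $T$.

\begin{proposition}\label{prop_C0}
We have $\sup_M|\phi-\hat\Psi|=o(s)$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} For $\theta\in[0,1]$ let $\ell^\theta=(1-\theta)\ell_1+\theta\ell_2$. For $\delta\in(0,1)$ let $\Psi^\delta$ be the function \eqref{Psi} with $(a,b)$ replaced by $(a+\delta,b+\delta)$. On $M\setminus f^{-1}(Z)$ put
\[
\overline\phi=\Psi^\delta(\ell^\theta,s)-\delta\log|\sigma|^2+A\log s.
\]
The function $|\ell^\theta|-\log|\sigma|^2$ is proper on this set, so $\phi-\overline\phi$ attains its maximum over $1\leq s\leq T$. At a maximum point with $s>1$,
\[
0<\omega\leq(s+C)\omega_B+\Psi^\delta_{\ell\ell}\,i\partial\ell^\theta\wedge\dbar\ell^\theta.
\]
Hence $\phi_s\leq\log\Psi^\delta_{\ell\ell}+mC/s<\overline\phi_s$ if $A>mC$, which is impossible. So $\phi\leq\overline\phi+C$, with $C$ independent of $\theta$ and $\delta$. Letting $\delta\to0$ and minimizing over $\theta$, we get $\phi\leq\hat\Psi+A\log s+C$.

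\emph{Lower bound.} Fix a small $\e>0$, and let $\Psi',\hat\Psi',\xi'$ correspond to $(a-\e,b-\e)$. For $L\geq1$ to be chosen, put
\[
p_1=Le^{\ell_1-\xi's},\quad p_2=Le^{\xi's-\ell_2},\quad\underline\phi=\hat\Psi'+\e\log(1+p_1)+\e\log(1+p_2).
\]
The function $\hat\Psi'$ is smooth outside the middle region $\{\ell_1\leq\xi's\leq\ell_2\}$. At points of the middle region we replace it by $\Psi'(\xi's,s)$, which is smooth and touches it from below. With this convention, we claim that $\underline\omega=\beta+s\omega_B+\ddbar\underline\phi$ is positive for $s\geq s_\e$, and that
\begin{equation}\label{sub}
\log\frac{\underline\omega^{m+1}}{(m+1)s^m\Omega}\geq\underline\phi_s-C\e.
\end{equation}

The two logarithmic terms contribute $O(\e)$ to $\underline\phi_s$. Outside the middle region we have $\underline\omega\geq(s-C)\omega_B+\Psi'_{\ell\ell}\gamma_j$ for the appropriate $j$, and the claim follows from \eqref{Psi_der}.

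In the middle region $\frac{d}{ds}\Psi'(\xi's,s)\leq\log(C_1/s)$. It therefore suffices to show that $\underline\omega^{m+1}\geq(m+1)C_1s^{m-1}\Omega$. Here $p_1,p_2\leq L$, and
\[
\underline\omega\geq\frac s2\omega_B+\e\sum_{j=1}^2\frac{p_j}{(1+p_j)^2}\gamma_j,
\]
where the forms $p_j\gamma_j$ extend smoothly to $M$.

Suppose first that $p_1,p_2\leq1$. Then $|\sigma|^2=p_1p_2/L^2\leq L^{-2}$, so $|\nabla\sigma|_{\omega_B}\geq c$ if $L$ is large. Since $\partial\ell_2=\partial\ell_1-\partial\log|\sigma|^2$,
\[
p_1p_2\,\omega_B^{m-1}\wedge\gamma_1\wedge\gamma_2=\frac{L^2}{m}|\nabla\sigma|^2_{\omega_B}\,\Omega.
\]
Thus $\underline\omega^{m+1}\geq c\e^2L^2s^{m-1}\Omega$, which suffices if $L$ is a large multiple of $1/\e$. If instead some $p_j\geq1$, then $\underline\omega^{m+1}\geq c\e L^{-1}s^m\Omega$, which suffices for $s\geq s_\e$. This proves the claim.

Let $\lambda_i$ be the eigenvalues of $\underline\omega$ with respect to $\omega$. By \eqref{sub},
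\[
\Box(\phi-\underline\phi)\geq\sum_i(\lambda_i-1-\log\lambda_i)-C\e\geq-C\e
\]
in the sense of support functions. Since $\phi-\underline\phi$ is bounded on bounded time intervals, $\phi\geq\underline\phi-C\e s-C_\e$.

Finally, let $\ell$ be the point of $[\ell_1,\ell_2]$ closest to $\xi's$. Using \eqref{Psi} and the bound on $\partial_kH_k$,
\[
\underline\phi\geq\Psi'(\ell,s)+\e|\ell-\xi's|\geq\Psi(\ell,s)-C\e s\geq\hat\Psi-C\e s.
\]
As $\e$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Estimates away from the Nodes}
For $\delta\in(0,1]$, consider the relatively compact neighborhood of the nodes
\[
\cN_\delta(s)=\{|\sigma|<\delta,\ \ell_1<(\xi+\delta)s,\ \ell_2>(\xi-\delta)s\}.
\]
We write $\cN=\cN_1$. Outside $\cN_\delta$, put $j=2$ if $\ell_2\leq(\xi-\delta)s$, and $j=1$ otherwise.

\begin{proposition}\label{prop_outer}
Fix $\delta$. Uniformly on $M\setminus\cN_\delta(s)$,
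\begin{gather*}
\omega=(1+o(1))\big(s\omega_B+\Psi_{\ell\ell}(\ell_j,s)\gamma_j\big),\\
\phi_s=\Psi_s(\ell_j,s)+o(1),\qquad(x\partial_x-y\partial_y)\phi=\Psi_\ell(\ell_j,s)+o(1),\\
|\nabla\phi_s|^2\leq C/s,\qquad|\nabla^i\Rm|\leq C_is^{-1-i/2}\quad(i\geq0).
\end{gather*}
\end{proposition}

\begin{proof}
Let $q\notin\cN_\delta(s_0)$ with $s_0$ large. Put $\ell_0=\ell_j(q)$ and $L=(\ell_0^2+k^2s_0^2)^{1/2}$. Take a coordinate ball of fixed size around $f(q)$, with coordinates $z$ and a trivialization of $\mathcal O(Z)$. Choose potentials $P$ for $\omega_B$ and $P_\beta$ for $\beta$ on this ball, with $\log\det\partial\dbar P=P$.

We pull back by the local biholomorphism given by $x=x(q)e^{L\eta}$ if $j=1$, and by $y=y(q)e^{-L\eta}$ if $j=2$. We also put $s=s_0\tau$. Then $\ell_j=\ell_0+2L\operatorname{Re}\eta+O(1)$.

On a parabolic cylinder in $(z,\eta,\tau)$ whose size depends only on $\delta$, we have $\hat\Psi=\Psi(\ell_j,s)+O(1)$. Indeed, if $|\sigma(q)|\geq\delta$, this holds because $\ell_2-\ell_1$ and $\Psi_\ell$ are bounded. Otherwise $|\ell_0-\xi s_0|\geq cL$, so the cylinder stays in one of the two outer regions.

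The functions
\begin{align}
\Phi&=\phi+sP+P_\beta+m(s\log s-s),\label{Phi}\\
\Phi^0&=\Psi(\ell_0+2L\operatorname{Re}\eta,s)+sP+m(s\log s-s)\notag
\end{align}
both solve $\Phi_s=\log\det\partial\dbar\Phi-2\log L$ in the coordinates $(z,\eta)$. So $v=(\Phi-\Phi^0)/s_0$ solves the equation of Lemma \ref{lem_wang}, with
\[
H=\operatorname{diag}\Big(\tau\,\partial\dbar P,\ \frac{2\tau}{(\ell_0/L+2\operatorname{Re}\eta)^2+(ks_0/L)^2\tau^2}\Big).
\]
These matrices satisfy the required uniform bounds, and $\sup|v|=o(1)$ by Proposition \ref{prop_C0}. Hence $v\to0$ smoothly, uniformly in $q$. Since $\omega=s_0(H+\partial\dbar v)$ and $L\geq ks_0$, all the assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm_conic}}
Part (2) is contained in Proposition \ref{prop_outer}. For the other two parts we apply the maximum principle on the domains $\overline{\cN}(s)$, with boundary values controlled by that proposition. Put $u=\phi_s+\log s$ and $h=\tr_\omega\omega_B$. From \eqref{MA2},
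\begin{equation}\label{u}
\Ric=-\omega_B-\ddbar u,\qquad\Box u=h-\frac{m-1}{s},\qquad u_s=-R-\frac{m-1}{s}.
\end{equation}
The next argument is a localized form of that of Song-Tian \cite{ST3}.

\begin{proposition}\label{prop_scalar}
On $\overline\cN(s)$ we have $|u|+sh+s|\nabla u|^2+s|R|\leq C$.
\end{proposition}

\begin{proof}
Since $\Box R=|\Ric|^2$, we have $R\geq-C/s$ on $M$, and so $u_s\leq C/s$. At a fixed point of $\overline\cN(s_0)$, Proposition \ref{prop_C0} gives $|\phi+s\log s|\leq Cs_0$ for $s\in[s_0/2,2s_0]$. The averages of $u$ over $[s_0/2,s_0]$ and over $[s_0,2s_0]$ are therefore bounded. Together with $u_s\leq C/s$, this gives $|u(s_0)|\leq C$.

The parabolic Schwarz lemma gives $\Box\log h\leq C_1h$ where $h>0$. Thus
\[
\Box\big(\log(sh)-(C_1+1)u\big)\leq C/s-h,
\]
and the maximum principle yields $sh\leq C$. The Schwarz inequality then implies $\Box(sh)\leq C/s-cs^2|\nabla h|^2$. We also have
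\begin{align*}
\Box(sR)&\leq R+2s|\partial\dbar u|^2+C/s,\\
\Box(s|\nabla u|^2)&\leq2|\nabla u|^2-s|\partial\dbar u|^2+s^2|\nabla h|^2,\\
\Box(u^2)&\leq C/s-2|\nabla u|^2.
\end{align*}
For $A$ large, the function $Q=sR+3s|\nabla u|^2+6u^2+Ash$ therefore satisfies
\[
\Box Q\leq R-\frac{s(R+h)^2}{m+1}-6|\nabla u|^2+\frac Cs.
\]
At an interior maximum point of $Q$, both $sR$ and $s|\nabla u|^2$ are bounded. Hence $Q\leq C$, which completes the proof.
\end{proof}

Propositions \ref{prop_outer} and \ref{prop_scalar} prove part (1). For part (3), let
\[
G=\log(1+e^{-\xi s}|x|^2)+\log(1+e^{\xi s}|y|^2),\qquad\hat\omega=A\omega_B+\ddbar G,
\]
with $A$ large. Then $\hat\omega(s)$ is the pullback of one fixed K\"ahler metric on $X$ by the automorphism $(x,y)\mapsto(e^{-\xi s/2}x,e^{\xi s/2}y)$. So it has bounded curvature, and $|\partial_s\hat\omega|_{\hat\omega}\leq C$.

\begin{proposition}\label{prop_C2}
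At the nodes, $e^{-o(s)}\hat\omega\leq\omega\leq e^{o(s)}\hat\omega$.
\end{proposition}

\begin{proof}
Let $\hat h=\tr_\omega\hat\omega$. The Schwarz lemma gives $\Box\log\hat h\leq C_1(\hat h+1)$. Fix a small $\e>0$ and put $F=\phi-\Psi(\xi s,s)-\e G$. Since $u$ is bounded, on $\cN$ we have, for large $s$,
\[
\Box F\geq\tr_\omega(\beta+s\omega_B+\e\ddbar G)-C\geq\e\hat h-C.
\]

Let $d=(\ell_1-\xi s)_++(\xi s-\ell_2)_+$. On $\overline\cN$ we have $d\leq s$, $G\leq d+\log4$ and $\hat\Psi-\Psi(\xi s,s)\geq cd^2/s$. By Proposition \ref{prop_C0},
\begin{equation}\label{F}
F\geq cd^2/s-\e d-o(s)\geq-C\e^2s-o(s).
\end{equation}

Consider $Q=\log\hat h-\e^{-1}(C_1+1)F$ for $s_\e\leq s\leq T$. On $\partial\cN$ we have $d=s$, so $F\geq cs/2$. There also $\hat\omega\leq C(\omega_B+\gamma_j)$, so $\hat h\leq Cs$ by Proposition \ref{prop_outer}. Thus $Q\leq C_\e$ on the parabolic boundary. At an interior maximum point $\hat h\leq C/\e$. By \eqref{F}, we conclude that $Q\leq C\e T+o(T)$ for each fixed $\e$.

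At the nodes $F=o(s)$. Since $\e$ is arbitrary, $\hat h\leq e^{o(s)}$ there, which is the lower bound for $\omega$. The upper bound follows because $\omega^{m+1}=(m+1)s^{m-1}e^u\Omega$, while $\hat\omega^{m+1}$ is comparable to $\Omega$ at the nodes.
\end{proof}

Since $|e_\pm|^2_{\hat\omega}$ is a constant multiple of $e^{\mp\xi s}$, Proposition \ref{prop_C2} gives $\log|e_\pm|^2_{\ob(t)}=(\mp\xi+o(1))e^t$. By \eqref{krf}, the $t$-derivative of the left side is $-1-\Ric(e_\pm,\overline{e_\pm})/|e_\pm|^2_{\ob}$. This proves part (3). \qed

\section{The Singularity Model}\label{sec_TN}

We now assume the hypotheses of Theorem \ref{thm_TN}. By uniqueness \cite{CZ} the flow is circle-invariant, and we may take $\phi$ invariant. Throughout this section $s$ is large.

\subsection{Reduction to Three Dimensions}
Choose a coordinate $z$ on $B$ centered at $Z$ and a trivialization in which $\sigma=z$. Then $(x,y)$ are coordinates on $M$ over a disc, with $xy=z$. Write $\ell=\log|x|^2$ and $\ell'=\log|y|^2$, using the absolute values of these coordinates.

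Let $\Phi$ be the local potential \eqref{Phi}. The function $U=\Phi_s=u+P$ is the logarithm of the determinant of $\omega$ in the coordinates $(x,y)$, or equally in $(\log x,z)$. By Proposition \ref{prop_scalar}, on $\cN$ we have
\begin{equation}\label{U}
\Ric=-\ddbar U,\qquad\Box U=0,\qquad|U|+s|\nabla U|^2+s|R|\leq C.
\end{equation}

Let $\mu=x\Phi_x-y\Phi_y$ be the moment map, so that $\mu(p)=0$. Where $x\neq0$, $\mu$ is the derivative $\Phi_\ell$ at fixed $z$, and where $y\neq0$ it is $-\Phi_{\ell'}$. So $\mu$ is strictly monotone on each fiber modulo the circle, the nodal fiber included. Together with Proposition \ref{prop_outer}, this has two consequences.

First, there is a fixed ball $\B$ around $0\in\R\times\C$ whose preimage under $(\mu,z)$ lies in $\cN$. Over $\B$, the map $(\mu,z)$ is the quotient by the circle, and it is a submersion away from $p$.

Second, $|\mu|+|z|\leq C\delta+o(1)$ on $\cN_\delta$, so Proposition \ref{prop_outer} applies over every compact subset of $\overline\B\setminus0$. Let $\zeta$ be the inverse function of $\Psi_\ell(\cdot,1)$, so that $\zeta(0)=\xi$ and $\zeta'=(\zeta^2+k^2)/2$. Locally uniformly on $\overline\B\setminus0$ we then have
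\begin{equation}\label{limits}
U\to U_0:=P(z)-\log\zeta'(\mu),\qquad\frac\ell s\to\zeta(\mu)\ \ (\mu\geq0),\qquad-\frac{\ell'}{s}\to\zeta(\mu)\ \ (\mu\leq0).
\end{equation}
Observe that $\partial_\mu U_0=-\zeta(\mu)$.

We regard invariant functions as functions of $(\mu,z)$. We write $r$ for the Euclidean distance to $0$ and $\mathrm D$ for the Euclidean gradient. The following description of the metric is LeBrun's generalization \cite{Le1} of the Gibbons-Hawking ansatz. Put $V=\partial_\mu\ell=-\partial_\mu\ell'$. In the coordinates $(\log x,z)$ one reads off that $\partial\mu$ and $dz$ are orthogonal, with squared norms $1/V$ and $e^{-U}/V$. Therefore
\begin{equation}\label{ansatz}
\omega=V\big(i\partial\mu\wedge\dbar\mu+e^Uidz\wedge d\bar z\big),
\end{equation}
and on invariant functions
\[
e^UV\Delta=\cL:=\partial_\mu(e^U\partial_\mu\,\cdot\,)+\partial_z\partial_{\bar z}.
\]
By \eqref{U}, $\cL$ is elliptic uniformly in $s$. We will use the De Giorgi-Nash and $C^{1,\alpha}$ estimates for equations in divergence form \cite[Chapter 8]{GT}, shrinking $\B$ finitely many times.

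\begin{lemma}\label{lem_holder}
The functions $U$ are uniformly bounded in $C^{1/3}(\B)$.
\end{lemma}

\begin{proof}
By \eqref{U} and \eqref{ansatz}, $|\mathrm DU|^2\leq CV/s$. On $\cN$ we have
\[
(\xi-1)s+\log|z|^2-C\leq\ell\leq(\xi+1)s.
\]
So the integral of $V=\partial_\mu\ell$ over a segment of $\B$ on which $z$ is constant is at most $2s+C-\log|z|^2$. The integral of $|\mathrm DU|^2$ over a ball of radius $r_1$ is then at most $Cr_1^2(1+|\log r_1|)\leq Cr_1^{5/3}$. Morrey's lemma applies.
\end{proof}

Let $\rho=(\mu^2+4e^{U(0)}|z|^2)^{1/2}$, which is comparable to $r$. Define
\begin{equation}\label{w}
w=\ell-\log(\rho+\mu)=-\ell'+\log(\rho-\mu)-\log(4e^{U(0)}).
\end{equation}
The first expression is smooth where $x\neq0$ and the second where $y\neq0$. So $w$ is smooth on $\B\setminus0$.

\begin{proposition}\label{prop_V}
There is $\alpha>0$ such that, uniformly on $\B\setminus0$,
\begin{equation}\label{Dw}
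\mathrm Dw=s\big(\zeta'(\mu)\mathrm D\mu+o(1)\big)+O(r^{\alpha-1}),
\end{equation}
\begin{equation}\label{V}
V=(1+o(1))\Big(s\zeta'(\mu)+\frac1\rho\Big).
\end{equation}
\end{proposition}

\begin{proof}
For fixed $s$, the metric at $p$ is diagonal by invariance, with entries $g_1,g_2$ satisfying $g_1g_2=e^{U(0)}$. Up to terms of order four in $(x,y)$, we have $\mu=g_1|x|^2-g_2|y|^2$ and $\rho=g_1|x|^2+g_2|y|^2$. Using the first expression in \eqref{w} where $\mu\geq0$ and the second where $\mu\leq0$, we see that $w$ is bounded near $0$.

The function $\ell$ is pluriharmonic, so $\cL\ell=0$. The function $\log(\rho+\mu)$ is annihilated by $e^{U(0)}\partial_\mu^2+\partial_z\partial_{\bar z}$, and its $\mu$-derivative is $1/\rho$. Hence on $\B\setminus0$,
\[
\cL w=-\partial_\mu F,\qquad F=\frac{e^U-e^{U(0)}}{\rho}.
\]
By Lemma \ref{lem_holder}, $|F|\leq Cr^{-2/3}$, and the $C^{1/3}$ seminorm of $F$ on a dyadic annulus of radius $r$ is at most $C/r$. In particular $\|F\|_{L^4}\leq C$.

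Let $w_1\in W_0^{1,2}(\B)$ solve $\cL w_1=-\partial_\mu F$. Then $\|w_1\|_{C^\alpha}\leq C$ for some $\alpha\in(0,1/3]$. The rescaled $C^{1,1/3}$ estimate on dyadic annuli gives $|\mathrm Dw_1|\leq Cr^{\alpha-1}$.

The function $w_2=w-w_1$ is a bounded solution of $\cL w_2=0$ on $\B\setminus0$, so its singularity is removable. By \eqref{limits}, $w_2/s\to\zeta(\mu)$ locally uniformly on $\overline\B\setminus0$. By the maximum principle $w_2/s$ is uniformly bounded, and hence it is bounded in $C^{1,1/3}$ on a smaller ball. It therefore converges in $C^1$ there, which proves \eqref{Dw}.

Finally, \eqref{V} follows from $V=1/\rho+\partial_\mu w$ and the inequality $r^{\alpha-1}\leq s^{-\alpha}(s+1/r)$.
\end{proof}

\begin{proposition}\label{prop_U}
For each fixed $L$, uniformly on $\{r\leq L/s\}$,
\[
U-U(0)=-\xi\mu+2\operatorname{Re}(P_z(0)z)+o(1/s).
\]
\end{proposition}

\begin{proof}
We have $\cL U=-Re^UV$ on $\B\setminus0$. This also holds weakly across $0$, since $U\in W^{1,2}$. By \eqref{U} and \eqref{V}, the right side is bounded by $C(1+1/(sr))$.

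Write the right side as $F_1+F_2$, where $F_1$ is its restriction to $\{r\leq1/s\}$. Then $\|F_1\|_{L^2}\leq Cs^{-3/2}$ and $|F_2|\leq C$. As we are in dimension three, the solution $U_1\in W^{1,2}_0(\B)$ of $\cL U_1=F_1$ satisfies $|U_1|\leq Cs^{-3/2}$. The function $U-U_1$ is bounded in $C^{1,1/3}$ on a smaller ball, so by \eqref{limits} it converges to $U_0$ in $C^1$. Now use $\partial_\mu U_0(0)=-\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_TN}}
Fix a large $s_0$, and consider the rescaled flow
\[
\omega'(\tau)=s_0\,\omega(s_0+\tau/s_0),\qquad\tau\in[-1,0].
\]
Since $V\geq cs$, the functions $s_0\mu$ and $s_0z$ are uniformly Lipschitz for $\omega'$. At a fixed point of $M$ we have $|\partial_s\mu|\leq|\nabla U||\nabla\mu|\leq C/s$, so $s_0\mu$ changes by $o(1)$ over this time interval. We now find flat metrics uniformly equivalent to $\omega'$.

\emph{Step 1: Points with $r\geq1/s_0$.} Suppose that $\mu\geq0$ at such a point. The other case is the same with $y$ in place of $x$. On a parabolic $\omega'$-ball of small fixed radius, the distance in $\B$ to the ray $\{z=0,\mu\leq0\}$ is at least $c/s_0$. By \eqref{w} and \eqref{Dw}, $|\mathrm D\ell|\leq Cs_0$ there. Thus $\log x$ and $s_0z$ have bounded gradients for $\omega'$. The determinant of $\omega'$ in these coordinates is $e^U$, which is bounded above and below. So $\omega'$ is uniformly equivalent to the flat metric that they define.

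\emph{Step 2: The region $r\leq L/s_0$, for fixed $L$.} Let $w_0$ be the value of $w$ at $0$ at time $s_0$. Put $\lambda^2=s_0e^{-w_0}/2$, and use the coordinates $\hat x=\lambda x$ and $\hat y=s_0y/\lambda$. By \eqref{w},
\begin{equation}\label{coords}
|\hat x|^2=\frac{s_0}{2}(\rho+\mu)e^{w-w_0},\qquad|\hat y|^2=\frac{s_0}{2}e^{-U(0)}(\rho-\mu)e^{w_0-w}.
\end{equation}
By \eqref{Dw}, $w$ has bounded oscillation on this region at each time. At the point of the $x$-axis where $\mu=1/s_0$ at time $s_0$, the value $w=\ell-\log2\mu$ changes by $o(1)$ in time. Hence $|w-w_0|\leq C_L$.

Moreover $|\mathrm D\log(\rho+\mu)|^2\leq C/(\rho(\rho+\mu))$, $|\mathrm Dw|\leq C_L/\rho$ and $V\geq c/\rho$. Therefore
\[
|d\hat x|^2_{\omega'}\leq\frac{C|\hat x|^2|\mathrm D\ell|^2}{s_0V}\leq C_L,
\]
and likewise for $\hat y$. The determinant of $\omega'$ in the coordinates $(\hat x,\hat y)$ is again $e^U$. So $\omega'$ is uniformly equivalent to the Euclidean metric in these coordinates.

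\emph{Step 3: Upper bounds.} By Lemma \ref{lem_SW}, $\omega'$ is bounded in $C^\infty$ in the charts of Steps 1 and 2. Thus $|\Rm|\leq Cs$ over a fixed ball around $0$ in $\B$. Elsewhere $|\Rm|\leq C/s$ by Proposition \ref{prop_outer}.

In a chart centered at a point $q$, the function $\hat U=s_0(U-U(q,s_0))$ solves the heat equation of $\omega'$. It is bounded by \eqref{U}, and hence it is bounded in $C^\infty$. It follows that
\[
|\Ric|_{\omega(s_0)}=|\ddbar\hat U|_{\omega'(0)}\leq C.
\]

\emph{Step 4: The limit.} At time $s_0$ put $(\mu',z',\rho')=s_0(\mu,z,\rho)$, and let $v=\zeta'(0)>0$. By \eqref{Dw}, $w-w_0=v\mu'+o(1)$ where $\rho'$ is bounded. So \eqref{coords} shows that the regions of Step 2 exhaust $\C^2$ as $L\to\infty$.

Take any smooth subsequential limit $\omega_\infty$ of $\omega'(0)$ in the coordinates $(\hat x,\hat y)$. The functions $\mu'$ converge smoothly to its moment map. By \eqref{ansatz}, \eqref{V} and \eqref{coords},
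\begin{gather*}
\omega_\infty=\Big(v+\frac1{\rho'}\Big)\big(i\partial\mu'\wedge\dbar\mu'+e^{U_0(0)}idz'\wedge d\bar z'\big),\qquad z'=\hat x\hat y,\\
|\hat x|^2=\tfrac12(\rho'+\mu')e^{v\mu'},\qquad|\hat y|^2=\tfrac12e^{-U_0(0)}(\rho'-\mu')e^{-v\mu'}.
\end{gather*}
These equations determine $\omega_\infty$, so the whole family converges. The limit is the Taub-NUT metric on $\C^2$ in the form given by LeBrun \cite{Le2}. It is not flat, so $\sup_M|\Rm|=\Theta(s)$.

Take $q=p$ in Step 3. By Proposition \ref{prop_U}, $\hat U$ converges to $-\xi\mu'$ plus a pluriharmonic function, and by Step 3 the convergence is smooth. Hence
\[
s_0\Ric(\omega(s_0))\to\xi\,\ddbar\mu'.
\]
At the origin, $\ddbar\mu'$ has eigenvalues $1$ and $-1$ with respect to $\omega_\infty$. So the Ricci eigenvalues of $\omega(s)$ at $p$ tend to $\pm\xi$.

Passing from $\omega(s)$ to $\ob(t)=e^{-t}\omega(e^t)$ multiplies curvatures by $e^t$, and $s\omega(s)=e^{2t}\ob(t)$. This completes the proof. \qed

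\section{The Compact Case and Remarks}\label{sec_compact}

\begin{proof}[Proof of Theorem \ref{thm_compact}]
By \eqref{evol}, $\Box\big((e^t-1)\dot\vp-\vp-Nt\big)<0$. Hence $\dot\vp\leq Cte^{-t}$ for $t\geq1$, as in \cite{TiZ}. Together with Lemma \ref{lem_dot}, this shows that $\vp$ converges to a function $\vp_\infty$, with
\begin{equation}\label{conv}
|\vp(t)-\vp_\infty|\leq Ce^{-t}(1+t-\psi').
\end{equation}
It is known that $\vp_\infty$ is bounded and that $\chi+\ddbar\vp_\infty$ is the pullback of the orbifold K\"ahler-Einstein metric of the canonical model (see \cite{TiZ,GSW}).

Let $z=(z_1,z_2)$ be orbifold coordinates at the $A_q$ point, in which the group acts diagonally. After subtracting the real part of an invariant holomorphic polynomial, a local potential of the orbifold metric is comparable to $|z|^2$. Near the exceptional curves, it differs from $\vp_\infty$ by a function that is smooth on $X$.

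Let $p$ be a general point of the exceptional curve along which the invariant functions $z_1^{q+1}$ and $z_2^{q+1}$ vanish to orders $1$ and $q$. Near $p$, the function $|z|^2$ is comparable to the distance to this curve raised to the power $2/(q+1)$. Thus for small $r$,
\begin{equation}\label{holder}
\cM_r\vp_\infty-\cM_{r^2}\vp_\infty\geq c\,r^{2/(q+1)}.
\end{equation}

Suppose that $\Lambda_X(t)\leq K$ for large $t$, where $K\geq1$, and take $r^2=e^{-Kt}$. By \eqref{mean}, \eqref{mean_log}, \eqref{distort} and \eqref{conv}, the left side of \eqref{holder} is at most $Cte^{-t}$. So $e^{-Kt/(q+1)}\leq Cte^{-t}$ for all large $t$, which forces $K\geq q+1$.
\end{proof}

\begin{rmk}
The following heuristic indicates why our arguments do not contradict the conjecture of \cite{HLT}. In Section \ref{sec_conic}, the part of a fiber that carries most of its area is a cylinder of modulus comparable to $e^t$. A bubble with a fixed value of $\mu$ therefore moves at speed $e^t$ in the coordinate $\log|x|^2$. On a compact manifold, the flow at time $t$ should only distinguish fibers at distance at least $e^{-Ct}$ from the discriminant. The necks of those fibers have modulus $O(t)$, so the same drift should have bounded speed. What Theorems \ref{thm_conic} and \ref{thm_compact} do show is that a proof of the conjecture must use more than the scalar curvature bound, and that its constants must depend on the singularities of $f$.
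\end{rmk}

\end{document}
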